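\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indic}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[]{The ballistic annihilation threshold by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
In ballistic annihilation with symmetric speeds in $\{-1,0,+1\}$, a stationary
particle has a chance of surviving exactly when the proportion $p$ of stationary
particles exceeds $1/4$, and this chance is then $(2-1/\sqrt p)^2$. We give a
short, self-contained proof of this theorem of Haslegrave, Sidoravicius and
Tournier. It rests on a counting identity that holds in every finite
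configuration and is checked by deleting the first collision. The expectation of
this identity gives both phases at once.\par}

\bigskip

\textit{The notation is close to that of~\cite{haslegrave} and~\cite{ST}, and the
history of the problem is told in~\cite{HST}. No result from these or other
papers on the model is used in the proof.}

\medskip

Fix $p\in(0,1]$. Particles $\bullet_1,\bullet_2,\ldots$ start from the points
$x_1<x_2<\cdots$ of a Poisson process of intensity $1$ on $(0,\infty)$. Each one
is independently stationary with probability $p$, and otherwise moves at unit
speed, to the left or to the right with equal probabilities. Two particles that
meet are both removed, and a particle that is never removed is said to
\emph{survive}. Almost surely no $x_j$ is the midpoint of two other starting
points, so no three trajectories pass through a common point; we assume this
throughout. Let $q$ be the probability that some particle reaches $0$. Let
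$\theta(p)$ be the probability that a stationary particle placed at $0$ survives
in the analogous process on the whole line.

The following result was predicted by Droz, Rey, Frachebourg and
Piasecki~\cite{droz}. It was proved by Sidoravicius and Tournier~\cite{ST}, who
built on work of Haslegrave~\cite{haslegrave}; the two papers were later merged
and extended in~\cite{HST}.

\begin{theorem}\label{thm:main}
For every $p\in(0,1]$,
\[
q=\begin{cases}1&\text{if $p\le1/4$,}\\[2pt]
\frac1{\sqrt p}-1&\text{if $p>1/4$,}\end{cases}
\qquad\text{and}\qquad
\theta(p)=\begin{cases}0&\text{if $p\le1/4$,}\\[2pt]
\big(2-\frac1{\sqrt p}\big)^2&\text{if $p>1/4$.}\end{cases}
\]
In particular, the critical density is $p_c=1/4$.
\end{theorem}

The earlier proofs split the event that $0$ is reached according to the speed of
$\bullet_1$ and, when it goes right, according to the type of particle it hits.
The pieces are evaluated by reversing random intervals~\cite{haslegrave,ST} or by
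mass transport~\cite{JL,JORR}, and by comparing arrival times from the two sides
of a stationary particle. This yields an equation for $q$ with two roots. To
choose between them, these papers establish regularity in $p$ through a
superadditivity argument. A second route is pointed out in~\cite{HST}: a finer
form of the same case analysis gives an equation for a generating series, which
is enough to determine $q$. That derivation passes through four auxiliary
sequences of probabilities, see~\cite[Proposition 4]{HT}.

Our proof arrives at the same equation as this second route, and both the
equation and the observation that it determines $q$ belong to~\cite{HST}. What is
new, to our knowledge, is the deterministic Lemma~\ref{lem:count}, which replaces
the whole case analysis. We never ask which particle annihilates with a given
one, and we compare no arrival times. We need neither regularity in $p$ nor the
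fact that moving particles are almost surely annihilated. Summing over all
particles of a block is in the spirit of the mass transport introduced for this
model by Junge and Lyu~\cite{JL}.

Section~\ref{sec:algebraic} states the counting identity and takes its
expectation. Section~\ref{sec:root} deduces the theorem, and the identity itself
is proved in Section~\ref{sec:count}.

\section{An algebraic identity}\label{sec:algebraic}

Let $A$ be the index of the first particle to reach $0$, with $A=\infty$ if there
is none. For $0<z<1$, put $f=f(z)\defeq\E[z^A]$, where $z^\infty=0$. The goal of
this section is the following form of~\cite[Theorem 2]{HST}.

\begin{proposition}\label{prop:equation}
For all $z\in(0,1)$,
\begin{equation}\label{eq:main}
z\,(1-f)^2\big(1-p(1+f)^2\big)=2(1-z)f.
\end{equation}
\end{proposition}

We write $[i,j]$ for the system in which only $\bullet_i,\ldots,\bullet_j$ are
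present at time $0$; it is empty if $j<i$. Given a configuration of $n$
particles, define
\begin{align*}
a_k&\defeq\indic\{\text{no right-going particle survives in }[1,k]\},
  &&0\le k\le n,\\
b_k&\defeq\indic\{\text{no left-going particle survives in }[k,n]\},
  &&1\le k\le n+1.
\end{align*}
In particular $a_0=b_{n+1}=1$.

\begin{lemma}\label{lem:count}
For every configuration of $n\ge0$ particles in which no three trajectories have
a common point,
\[
\sum_{i=1}^n\big(a_{i-1}b_{i+1}-a_ib_i\big)=(1-a_n)+(1-b_1).
\]
\end{lemma}

The only other ingredient is the usual renewal property of the arrivals at $0$,
already used in~\cite{haslegrave,ST}. Let $L_k$ be the number of left-going
particles that survive in $[1,k]$, and set $s_k\defeq\P(L_k=0)$ and
$t_k\defeq\P(L_k\le1)$.

\begin{lemma}\label{lem:renewal}
For all $z\in(0,1)$,
\[
\sum_{k\ge0}s_kz^k=\frac{1-f}{1-z}
\qquad\text{and}\qquad
\sum_{k\ge0}t_kz^k=\frac{1-f^2}{1-z}.
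\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:equation}]
We take expectations in Lemma~\ref{lem:count}, applied to
$\bullet_1,\ldots,\bullet_n$. The gaps between particles are i.i.d.\ and the
speeds are i.i.d.\ and symmetric. Hence, up to translation, disjoint blocks of
consecutive particles are independent, and both a block of $k$ particles and its
mirror image are distributed as $[1,k]$. This gives
\[
\E[a_{i-1}b_{i+1}]=s_{i-1}s_{n-i}
\qquad\text{and}\qquad
\E[a_n]=\E[b_1]=s_n.
\]
If $\bullet_i$ goes right then it survives in $[1,i]$, and if it goes left then
it survives in $[i,n]$; either way $a_ib_i=0$. If $\bullet_i$ is stationary, then
its only effect in $[i,n]$ is to stop the first left-going survivor of $[i+1,n]$,
should there be one. In that case, $b_i=1$ exactly when $[i+1,n]$ has at most one
left-going survivor. Likewise, $a_i=1$ exactly when $[1,i-1]$ has at most one
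right-going survivor. Therefore $\E[a_ib_i]=p\,t_{i-1}t_{n-i}$, and
\[
\sum_{i=1}^n\big(s_{i-1}s_{n-i}-p\,t_{i-1}t_{n-i}\big)=2(1-s_n).
\]
Multiply by $z^n$ and sum over $n\ge0$. By Lemma~\ref{lem:renewal}, the result is
\[
z\,\frac{(1-f)^2-p(1-f^2)^2}{(1-z)^2}=\frac{2f}{1-z},
\]
which is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:renewal}]
Suppose that $\bullet_j$ goes left. Nothing can catch up with it from the right.
So, for as long as it lives, $\bullet_1,\ldots,\bullet_j$ evolve as in $[1,j]$,
and the particles to its right evolve as if they were alone. In particular, for
any $k\ge j$, it survives in $[1,k]$ if and only if it survives in the infinite
system, that is, if and only if it reaches $0$. Denoting by $A'$ the index of the
second particle to reach $0$ (possibly $\infty$), we get
\[
s_k=\P(A>k)\qquad\text{and}\qquad t_k=\P(A'>k).
\]
The same observation shows that the event $\{A=j\}$ depends only on the first $j$
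particles, and that on this event $A'$ is the index of the first left-going
survivor of the system $\bullet_{j+1},\bullet_{j+2},\ldots$ Given $A=j$, the
difference $A'-j$ thus has the law of $A$, whence $\E[z^{A'}]=f^2$. It remains to
use the formula $\sum_{k\ge0}\P(X>k)z^k=(1-\E[z^X])/(1-z)$, valid for any $X$
with values in $\{1,2,\ldots,\infty\}$.
\end{proof}

\section{Choice of the root}\label{sec:root}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<z<1$ we have $0\le f(z)\le z<1$. The right-hand side of~\eqref{eq:main} is
nonnegative, so $p(1+f(z))^2\le1$. As $z\uparrow1$, $f(z)$ tends to
$\P(A<\infty)=q$. Passing to the limit in this inequality and
in~\eqref{eq:main}, we obtain
\[
p(1+q)^2\le1\qquad\text{and}\qquad(1-q)^2\big(1-p(1+q)^2\big)=0.
\]
Thus $q$ equals one of the two numbers $1$ and $\frac1{\sqrt p}-1$, and exceeds
neither. It is their minimum, as claimed.

On the whole line, the particles on the two sides of a stationary particle at $0$
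evolve as two independent half-line processes until $0$ is first reached. That
particle survives exactly when neither process reaches $0$, so
$\theta(p)=(1-q)^2$.
\end{proof}

\section{Proof of the counting identity}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Write $w_i\defeq a_{i-1}b_{i+1}-a_ib_i$. We argue by induction on $n$.

\smallskip
\noindent{\it Configurations without collisions} (this includes $n\le1$).
From left to right, such a configuration consists of $\alpha$ left-going, $\beta$
stationary and $\gamma$ right-going particles, for some $\alpha,\beta,\gamma\ge0$.
Then $a_k=\indic\{k\le\alpha+\beta\}$ and $b_k=\indic\{k>\alpha\}$, so that
\[
w_i=\indic\{\alpha\le i\le\alpha+\beta+1\}-\indic\{\alpha<i\le\alpha+\beta\}
=\indic\{i=\alpha\}+\indic\{i=\alpha+\beta+1\}.
\]
The sum over $1\le i\le n$ is $\indic\{\alpha>0\}+\indic\{\gamma>0\}$, which
equals $(1-b_1)+(1-a_n)$.

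\smallskip
\noindent{\it Deleting the first collision.}
Otherwise, choose a collision that occurs at the earliest time. It involves two
neighbours $\bullet_j$ and $\bullet_{j+1}$. No two trajectories meet before that
time, so these two particles also annihilate each other in every subsystem that
contains them both. Deleting them from such a subsystem at time $0$ does not
change the fate of any other particle. Applied to $[1,j+1]$ and $[j,n]$, this
gives $a_{j+1}=a_{j-1}$ and $b_j=b_{j+2}$, and hence
\[
w_j+w_{j+1}=(a_{j-1}-a_{j+1})\,b_{j+1}+a_j\,(b_{j+2}-b_j)=0.
\]
Now delete $\bullet_j$ and $\bullet_{j+1}$ from the configuration, renumber the
remaining $n-2$ particles, and mark the associated quantities with a prime. For
the same reason as above,
\[
a'_k=\begin{cases}a_k&\text{if $k\le j-1$,}\\ a_{k+2}&\text{if $k\ge j-1$,}\end{cases}
\qquad\qquad
b'_k=\begin{cases}b_k&\text{if $k\le j$,}\\ b_{k+2}&\text{if $k\ge j$.}\end{cases}
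\]
It follows that $w'_i=w_i$ for $i<j$ and $w'_i=w_{i+2}$ for $i\ge j$, and also
that $a'_{n-2}=a_n$ and $b'_1=b_1$. The deletion therefore leaves both sides of
the identity unchanged, and the induction hypothesis concludes the proof.
\end{proof}

\paragraph{\bf Remark.}
The Poisson assumption served only to make the gaps i.i.d.\ and to exclude triple
collisions. The proof thus applies unchanged to i.i.d.\ gaps with any atomless
law, a case also covered in~\cite{HST}. Moreover, Lemma~\ref{lem:count} involves
no symmetry. Take speeds in $\{-v,0,1\}$, where $v>0$, with any law giving mass
$p$ to $0$, and let $g$ be the analogue of $f$ for arrivals at $0$ from
$(-\infty,0)$. The computation of Section~\ref{sec:algebraic} then gives
\[
z\,(1-f)(1-g)\big(1-p(1+f)(1+g)\big)=(1-z)(f+g).
\]
If stationary particles can survive, then the limits $f(1^-)$ and $g(1^-)$ are
less than $1$. Hence $p\,(1+f(1^-))(1+g(1^-))=1$, and so $p>1/4$. This recovers
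the bound $1/4$ proved for asymmetric systems with atomless gaps
in~\cite[Theorem 2]{JL}.

\end{document}
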